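# From outermost edges to the critical dimension of hyperbolic reflection groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the length of the outermost edge of the chamber of a Lorentzian root system whose Weyl vector is timelike or isotropic, and deduce that such a system has rank at most 26. We also prove that the same bound holds for quasi-reflective Lorentzian lattices. Both bounds are attained by the even unimodular lattice $\mathrm{II}_{25,1}$.

## 1. Introduction

This paper has two aims. The first is to obtain a geometric constraint on chambers of Lorentzian root systems (Theorem A). The second is to find the largest rank of these systems (Theorem B) and of quasi-reflective lattices (Theorem C).

Reflective Lorentzian $\mathbb Z$-lattices of signature $(n,1)$ exist only for $n\le19$ and $n=21$ [Ess96]. Conway [Con83] found that the chamber of $\mathrm{II}_{25,1}$ fails to have finite volume at just one point at infinity. That point is a Weyl vector, and the simple roots are the real simple roots of the fake monster Lie algebra [Bor90]. Nikulin [Nik96] and Gritsenko–Nikulin [GN02] made such chambers the basis of the theory of Lorentzian Kac–Moody algebras. The rank is known to be bounded, but to our knowledge it has remained open whether Conway's example has the largest rank. Earlier work is discussed in §5.1.

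Our main tool is the *outermost edge*, introduced by Nikulin [Nik81] and developed by Bogachev [Bog20]. The edge of a polytope farthest from an interior point is short, so integrality leaves few possibilities for the Gram matrix around it. We take the Weyl vector as the base point, allowing it to lie at infinity.

Let $L$ be an integral lattice of signature $(n,1)$, $n\ge3$. A *Lorentzian root system* of rank $n+1$ is a generating set $\Pi\subset L$ of vectors of positive norm with the following properties.

* **(R1)** $2(\alpha,\beta)/(\alpha,\alpha)\in\mathbb Z_{\le0}$ for distinct $\alpha,\beta\in\Pi$.
* **(R2)** There is a *Weyl vector* $\rho\in L\otimes\mathbb Q$ with $(\rho,\rho)\le0$ and $(\rho,\alpha)=-(\alpha,\alpha)/2$ for all $\alpha\in\Pi$.
* **(R3)** Every facet of the chamber $P=\{x\in\mathbb H^n\mid (x,\alpha)\le0\text{ for all }\alpha\in\Pi\}$ is a polytope of finite volume.

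Here $\mathbb H^n$ is the sheet of the hyperboloid on the side of $\rho$. The set $\Pi$ may be infinite.

**Theorem A.** *Suppose that the Coxeter diagram of a Lorentzian root system of rank $n+1$ has no subdiagram $B_2$, $G_2$ or $D_4$. If an edge $E$ of $P$ outermost from $\rho$ is compact, then*
$$\cosh(\operatorname{length}E)\le\frac{n+5}{n-1}.$$
*Whether or not $E$ is compact, $n\le25$.*

**Theorem B.** *Every Lorentzian root system has rank at most $26$. This bound is attained by the simple roots of $\mathrm{II}_{25,1}$.*

**Remark 1.** Theorem B covers the root systems of elliptic and parabolic type with a lattice Weyl vector in the sense of [Nik96, GN02]. There one assumes that the Weyl group extended by $\operatorname{Sym}(\Pi)$ has finite index in the automorphism group of $L$. Then $P$ is the union of the $\operatorname{Sym}(\Pi)$-translates of a polytope of finite volume. The stabilizer of $\alpha\in\Pi$ is finite, since it fixes the timelike vector $\rho+\alpha/2$, and (R3) follows. Theorem B itself assumes no symmetry and no automorphic property.

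For the last result we drop the Weyl vector. Write $\mathcal O'(L)$ for the group of automorphisms of $L$ preserving $\mathbb H^n$, and $\mathcal O_r(L)$ for its subgroup generated by reflections. The lattice $L$ is *reflective* if $\mathcal O'(L)/\mathcal O_r(L)$ is finite. It is *quasi-reflective*, or *of parabolic type*, if this quotient, viewed as a symmetry group of the chamber, is infinite and fixes an isotropic vector.

**Theorem C.** *If $L$ is a Lorentzian $\mathbb Z$-lattice of signature $(n,1)$ with $n\ge26$, then $\mathcal O'(L)/\mathcal O_r(L)$ contains a non-abelian free group. In particular, the largest rank of a quasi-reflective lattice is $26$.*

**Remark 2.** Both Theorems B and C are proved by finding faces of small codimension to which Esselmann's theorem applies. In Theorem B these faces come from the outermost edge. In Theorem C all reflections of $L$ are available, and we find the faces next to a cusp instead.

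**Organization of the paper.** Preliminaries are collected in §2. Theorems A and B are proved in §3 and §4. In §5 we discuss quasi-reflective lattices and reduce to a convenient form, and §6 contains the proof of Theorem C.

## 2. Preliminaries

### 2.1. Coxeter polyhedra and their faces

We use the standard theory from [Vin85]. A *root* of $L$ is a primitive vector of positive norm whose reflection preserves $L$. In this subsection, $\Pi$ is either a Lorentzian root system or the set of simple roots of $\mathcal O_r(L)$, and $P$ is its chamber.

Subdiagrams are always induced. A subset $I\subset\Pi$ is *elliptic* if its Gram matrix is positive definite. Such subsets correspond to the faces $F_I$ of $P$ of codimension $|I|$. We use $B_k$ for the Coxeter diagram of both $B_k$ and $C_k$.

For $\alpha\in\Pi$, let $u_\alpha$ be the positive multiple of $\alpha$ of norm $2$, and put $g_{\alpha\beta}=-(u_\alpha,u_\beta)$. Then $g_{\alpha\beta}^2$ is the product of the two Cartan integers of $\alpha$ and $\beta$. If it is nonzero, the ratio of the norms of $\alpha$ and $\beta$ is the ratio of these integers.

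**Theorem 2.1** (Esselmann [Ess96]). *There are no reflective $\mathbb Z$-lattices of signature $(m,1)$ for $m=20$ or $m\ge22$.*

The idea of the next lemma is due to Borcherds [Bor87, Bor98]; see also [All06].

**Lemma 2.1.** *Let $\sigma\subset\Pi$ have type $G_2$, $B_k$ $(k\ge2)$, $D_k$ $(k\ge4,\ k\ne5)$, $E_6$ or $E_7$. If $n-|\sigma|=20$ or $n-|\sigma|\ge22$, then $F_\sigma$ has infinite volume.*

**Proof.** A facet of $F_\sigma$ corresponds to an elliptic set $\tau=\sigma\cup\{s\}$. Let $w$ be the longest element of the Weyl group of $\tau$. We claim that $ws=-s$ and $w\sigma=-\sigma$.

This is clear if $s$ is orthogonal to $\sigma$. Otherwise $\tau$ has type $B$, $D$, $F_4$, $E_7$ or $E_8$. Then $w=-1$ on the span of $\tau$, unless $\tau$ has type $D$ and odd rank. In that case $-w$ only interchanges two leaves lying in $\sigma$. The claim follows.

Hence $w$ preserves the lattice $L_\sigma=L\cap\sigma^\perp$ and acts on it as the reflection in the given facet. So $F_\sigma$ contains a chamber of $\mathcal O_r(L_\sigma)$. If $F_\sigma$ had finite volume, $L_\sigma$ would be reflective, contrary to Theorem 2.1. ∎

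### 2.2. The outermost edge

Until the end of §4, $\Pi$ is a Lorentzian root system. By (R1), $2\alpha/(\alpha,\alpha)$ lies in the dual lattice $L^*$. Therefore $(\alpha,\alpha)\le4|\det L|$ for all $\alpha\in\Pi$. Call
$$y_\alpha=-(\rho,u_\alpha)=\sqrt{(\alpha,\alpha)/2}$$
the *height* of $\alpha$. Nodes with $g_{\alpha\beta}=1$ have equal heights.

For an elliptic set $I$, write $x=x_I+x^I$ with $x_I\in\operatorname{span}I$ and $x^I\perp I$. Put
$$N(I)=(\rho_I,\rho_I),\qquad M(I)=-(\rho^I,\rho^I)=N(I)-(\rho,\rho)\ \ge\ N(I).$$
If $\rho$ is timelike, $N(I)/|(\rho,\rho)|$ is the squared hyperbolic sine of the distance from $\rho$ to $F_I$. If $\rho$ is isotropic, $N(I)$ likewise measures the distance from a horosphere.

Since the norms are bounded, $N$ takes finitely many values. An edge $F_I$ is called *outermost* if $N(I)$ is maximal among elliptic sets with $n-1$ elements.

### 2.3. Auxiliary lemmas

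**Lemma 2.2.** *Each end of an edge $F_I$ is of one of the following kinds.*

*(i) A proper vertex $F_{I\cup\{s\}}$, where $s\in\Pi$.*

*(ii) An isotropic vector $v$. The roots of $\Pi$ orthogonal to $v$ form a union of affine diagrams of total rank $n-1$. The edges at $v$ are obtained by deleting one node from each component.*

**Proof.** By (R3), each end is a proper or an ideal vertex of a facet. At a proper vertex $P$ is simple.

An ideal vertex $v$ is rational. As the norms in $\Pi$ are bounded, a small horoball at $v$ meets only the walls through $v$. The horospherical section of $P$ is a Euclidean Coxeter polyhedron of dimension $n-1\ge2$, and its facets are bounded by (R3). It is therefore bounded, and is a product of simplices. ∎

The *cost* of a node $i$ of an elliptic set $\tau$ is $N(\tau)-N(\tau\setminus\{i\})$.

**Lemma 2.3.** *A component $C$ of type $A_l$ and height $y$ has $N(C)=y^2l(l+1)(l+2)/12$. Its $j$-th node has cost $y^2(l+1)j(l+1-j)/4$. Thus its cheapest nodes are exactly its ends, and their cost is $y^2l(l+1)/4$.*

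**Proof.** The first formula is the usual one for the norm of the Weyl vector of $A_l$. The second follows because $N$ is additive over components. ∎

## 3. Proof of Theorem A

Assume that $\Pi$ contains no $B_2$, $G_2$ or $D_4$. Then every $g_{\alpha\beta}$ equals $0$ or $1$, or is at least $2$. Connected elliptic subdiagrams are paths $A_l$. Connected affine subdiagrams are cycles $\widetilde A_l$, where $\widetilde A_1$ is a pair with $g_{\alpha\beta}=2$.

Fix an outermost edge $E=F_I$, and write $M=M(I)$.

### 3.1. An explicit bound for the outermost edge

Let $I\cup\{s\}$ be a proper end of $E$, and let $c_s$ be the cost of $s$ in this set. Put $\lambda_s=(u_s^I,u_s^I)$. Then
$$(\rho^I,u_s^I)=-\sqrt{\lambda_sc_s}.$$
The sign is negative because the inverse Cartan matrix of $I$ has nonnegative entries. We call $s$ *isolated* if it is orthogonal to $I$, and *attached* otherwise.

**Proposition 3.1.** *Either $s$ is isolated and $\lambda_s=2$, or $s$ is joined only to an end of one component $A_l$ of $I$ and $\lambda_s=(l+2)/(l+1)$. Moreover,*
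$$M\ge\frac{n-1}{3}\,c_s,\qquad\text{and}\qquad M\ge\frac{n+1}{3}\,c_s\ \text{ if }s\text{ is isolated}.\tag{1}$$

**Proof.** Deleting any node from $I\cup\{s\}$ gives an edge of $P$. Since $E$ is outermost, $s$ is a cheapest node of $I\cup\{s\}$. By Lemma 2.3, $s$ is an end of its component, which gives the first assertion.

Let $C$ be a component of $I$ of type $A_l$. If $s$ is joined to $C$, then Lemma 2.3 gives $N(C)=c_s\,l/3$. Otherwise an end of $C$ has cost at least $c_s$, so $N(C)\ge c_s(l+2)/3$. Summing over $C$ proves (1). ∎

Suppose that $E$ is compact, with ends $I\cup\{s\}$ and $I\cup\{t\}$. Let $T>1$ be the hyperbolic cosine of its length. Put $a^2=c_s$ and $b^2=c_t$, with $a\ge b>0$. Computing in the Lorentzian plane $I^\perp$, we find
$$T=\frac{g_{st}+\kappa}{\sqrt{\lambda_s\lambda_t}},\qquad M=\frac{a^2+b^2+2abT}{T^2-1},\tag{2}$$
where $\kappa=((u_s)_I,(u_t)_I)\ge0$. Note that $\kappa=0$ unless $s$ and $t$ are joined to the same component.

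It follows that $M\le2a^2/(T-1)$. Together with (1), this gives $T\le(n+5)/(n-1)$, which is the first assertion of Theorem A.

### 3.2. The bound on the dimension

Assume that $n\ge26$. We exclude in turn the cases where $E$ has no ideal ends, one ideal end, and two ideal ends.

**Proposition 3.2.** *The edge $E$ is not compact.*

**Proof.** Suppose that it is. Then $T\le31/25$, so $T<5/4$ and $T^2<8/5$.

First let $g_{st}\le1$. The set $I\cup\{s,t\}$ spans the whole space, so its diagram is not a union of paths and cycles. By Proposition 3.1, $s$ and $t$ must be joined to the same end of some $A_l$ with $l\ge2$. Since there is no $D_4$, we have $g_{st}=1$. Then $\kappa=l/(l+1)$ and $T=(2l+1)/(l+2)\ge5/4$, a contradiction.

Now let $g_{st}\ge2$. If both nodes are attached, then $T\ge4/3$, which is impossible. Two possibilities remain.

* *Both nodes are isolated.* Then $T^2=g_{st}^2/4$, so $g_{st}^2$ is $5$ or $6$. The costs are proportional to the norms of the roots. Hence $b^2/a^2=1/5$ in the first case, and $b^2/a^2\in\{1/6,2/3\}$ in the second.
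* *Exactly one node is attached, to a component $A_l$.* Then $T^2=g_{st}^2(l+1)/(2l+4)$, so $g_{st}=2$ and $l\le2$. The isolated node costs no more than an end of this $A_l$. By Lemma 2.3, the attached node is the more costly one, and $b^2/a^2\le l/(l+2)$.

In each case (2) contradicts (1):

| Case | $T^2$ | $b^2/a^2$ at most | $M/a^2$ at most, by (2) | $M/a^2$ at least, by (1) |
|---|---|---|---|---|
| isolated, $g_{st}^2=5$ | $5/4$ | $1/5$ | $44/5$ | $9$ |
| isolated, $g_{st}^2=6$ | $3/2$ | $2/3$ | $22/3$ | $9$ |
| $l=1$ | $4/3$ | $1/3$ | $8$ | $25/3$ |
| $l=2$ | $3/2$ | $1/2$ | $3+2\sqrt3$ | $25/3$ |

∎

Now let $v$ be an ideal end of $E$, and put $\eta=-(\rho,v)>0$. Each component $C$ of $I$, of type $A_l$ and height $y_C$, extends at $v$ to a cycle $\widetilde C=C\cup\{\gamma\}$. We have
$$\sum_{i\in\widetilde C}u_i=k_Cv,\qquad k_C>0.$$
If $l\ge2$, then $y_\gamma=y_C$. If $l=1$, then $y_\gamma\le y_C$, since otherwise exchanging the two nodes would increase $N(I)$. Taking the inner product with $\rho$ gives
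$$(l+1)\,y_C\ge k_C\,\eta.\tag{3}$$

**Proposition 3.3.** *The edge $E$ does not have exactly one ideal end.*

**Proof.** Let $I\cup\{s\}$ be the proper end. Normalize $v$ by $(v,u_s)=-1$, and put $a^2=c_s$ and $z=\eta\sqrt{\lambda_s}$. Expanding $\rho^I$ in the basis $v,u_s^I$ gives $M=z^2+2az$.

By (1), $a^2\le M/8$. Thus $2az\le4a^2+z^2/4\le M/2+z^2/4$, and so
$$M\le\tfrac52z^2\le5\eta^2.$$

On the other hand, $k_C=\sum_{i\in\widetilde C}g_{si}$, so either $k_C=1$ or $k_C\ge2$. If $k_C=1$, then $s$ is joined to exactly one node of $\widetilde C$, by a simple edge. This produces a $D_4$ unless $l\le2$. Three components with $k_C=1$ would produce a $D_4$ centred at $s$. Hence the components with $k_C\ge2$ contain at least $n-5$ nodes of $I$.

By (3) and Lemma 2.3, $N(C)\ge k_C^2\eta^2l/12$. Therefore $M\ge(n-5)\eta^2/3\ge7\eta^2$, a contradiction. ∎

**Proposition 3.4.** *The edge $E$ does not have two ideal ends.*

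**Proof.** Let $v,v'$ be the ends, normalized by $(v,v')=-1$. We mark the data of $v'$ with primes. Then $M=2\eta\eta'$.

For a component $C$, put $\theta=\sum_{i\in C}u_i$. Then $u_\gamma=k_Cv-\theta$ and $u_{\gamma'}=k_C'v'-\theta$. The roots $\gamma$ and $\gamma'$ are distinct, so
$$0\ge(u_\gamma,u_{\gamma'})=2-k_Ck_C'.$$
Multiplying the inequalities (3) for the two ends, we obtain $N(C)\ge2\eta\eta' l/12$. Hence $M\ge M(n-1)/12$, that is, $n\le13$. ∎

Propositions 3.2–3.4 complete the proof of Theorem A. ∎

## 4. Proof of Theorem B

Suppose that $n\ge26$. By Theorem A, $\Pi$ contains a subdiagram $\sigma$ of type $B_2$, $G_2$ or $D_4$. The face $F_\sigma$ has finite volume by (R3), and $n-|\sigma|\ge22$. This contradicts Lemma 2.1.

By [Con83], the simple roots of $\mathrm{II}_{25,1}$ have an isotropic Weyl vector. Their Weyl group, extended by the affine automorphism group of the Leech lattice, is all of $\mathcal O'(\mathrm{II}_{25,1})$. By Remark 1, they form a Lorentzian root system of rank $26$. ∎

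## 5. Quasi-reflective lattices

### 5.1. State of the art

Quasi-reflective lattices were studied by Scharlau and Walhorn [SW92] and by Nikulin [Nik96]. Nikulin proved that, up to scaling, there are finitely many of them in each rank at least $3$, and none in sufficiently large rank. See also the survey [Bel16, §9].

The bound $26$ was known under additional assumptions. Brandhorst and Mezzedimi [BM22] classified the even lattices that are parabolic with respect to reflections in vectors of norm $2$, and $\mathrm{II}_{25,1}$ is the largest of these. Wang [Wan23] obtained the corresponding bound for reflective modular forms. Theorem C allows arbitrary roots and does not require a modular form.

For polytopes of finite volume, Kolpakov recently proved $n\le57$ in the Coxeter case [Kol26b] and $n\le8$ in the right-angled case [Kol26a]. The chambers considered here may have infinite volume.

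### 5.2. Reduction of the lattice

Let $U$ be the even unimodular plane of signature $(1,1)$, and let $\mathrm I_k=\mathbb Z^k$. Call $L$ *strongly square-free* if, for every prime $p$,
$$L\otimes\mathbb Z_p=L_0\perp L_1(p),$$
where $L_0$ and $L_1$ are unimodular and $\operatorname{rk}L_0\ge\operatorname{rk}L_1$. Here $(p)$ means that the form is multiplied by $p$.

Every lattice can be made strongly square-free by Watson's operations [Wat62]:
$$L\mapsto L+(p^{-1}L\cap pL^*),\qquad L\mapsto(L^*\cap p^{-1}L)(p).$$
The second operation is applied once only $L_0$ and $L_1$ remain at $p$. Both operations can only enlarge $\mathcal O'(L)$, and do so with finite index. A finite-index subgroup of the new group $\mathcal O'/\mathcal O_r$ is thus a quotient of the old one. It therefore suffices to prove Theorem C for strongly square-free lattices.

**Lemma 5.1.** *Let $L$ be strongly square-free of signature $(n,1)$, $n\ge26$. Then $L\cong U\oplus E_8\oplus K'$, where $K'$ is positive definite and has the following form.*

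*(i) If $L$ is even, $K'=X\oplus Y$, where both $X$ and $Y$ contain vectors of norm $2$, and $X$ has no orthogonal summand of rank one.*

*(ii) If $L$ is odd, $K'=\mathrm I_k\oplus Y$, where $1\le k\le8$ and $Y$ has no vectors of norm $1$.*

**Proof.** We use the following standard facts [OM63, §§92–93, 102, 104].

* For odd $p$, a unimodular $\mathbb Z_p$-lattice splits off every unimodular lattice of smaller rank.
* A unimodular $\mathbb Z_2$-lattice of rank at least $5$ splits off $U$. An even unimodular $\mathbb Z_2$-lattice is $U^j$ or $U^j\perp A_2$, and $A_2\perp A_2\cong U\perp U$.
* An integer represented locally everywhere by a lattice is represented by some lattice in its genus.
* An indefinite lattice with a unimodular component of rank at least $3$ at each prime is alone in its genus.

By the last fact and the Hasse–Minkowski theorem, it suffices to construct the decompositions locally.

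At each prime, $\operatorname{rk}L_0\ge14$. Hence $U\oplus E_8$ splits off. The complement $K'$ has rank at least $17$, and its unimodular component has rank at least $4$ at each prime.

(i) Let $D$ be the product of the primes for which $\operatorname{rk}L_1\ge7$. At every other prime, the unimodular component of $K'$ has rank at least $11$.

If $D=1$, take $X=E_8$. If $D>1$, take an Eichler order of reduced discriminant $D$ in a definite quaternion algebra ramified at one prime dividing $D$, with the form $\operatorname{trd}(x\bar y)$. This is an even lattice of rank $4$, in which $1$ has norm $2$. It is unimodular at primes not dividing $D$. At $p\mid D$ it has the form $B\perp B'(p)$, where $B$ and $B'$ are even unimodular planes.

In both cases, $X$ has no rank-one summand even over $\mathbb Z_2$. It splits off $K'$ at each prime, leaving an even unimodular component of rank at least $2$. The complement $Y$ therefore represents $2$ locally everywhere, and we choose $Y$ in its genus so that it represents $2$.

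(ii) An odd unimodular $\mathbb Z_2$-lattice of rank at least $4$ represents $1$. So we may choose $K'=\mathrm I_k\oplus Y$ with $k\ge1$ and with no vectors of norm $1$ in $Y$. If $k\ge9$, replace $\mathrm I_k$ by $\mathrm I_{k-8}\oplus E_8$, which is in the same genus, and absorb $E_8$ into $Y$. Repeat if necessary. ∎

### 5.3. The walls near a cusp

Write $L=U\oplus K$ with $K=E_8\oplus K'$. Choose an isotropic basis $v,w$ of $U$ with $(v,w)=-1$, and put $\alpha_0=w-v$. This is a root of norm $2$. The following lemma is the first step of Vinberg's algorithm at the cusp $v$.

**Lemma 5.2.** *The simple roots of some chamber of $\mathcal O_r(L)$ include $\alpha_0$ and the walls of an alcove, with $0$ in its closure, of the arrangement*
$$(z,r)=j,\qquad r\text{ a root of }K,\quad j\in\mathbb Z,\quad (r,r)\mid2j,$$
*in $K\otimes\mathbb R$. The corresponding roots have the form $r+jv$.*

**Proof.** Represent the points of $\mathbb H^n$ by vectors $w+z+tv$, with $z\in K\otimes\mathbb R$ and $\xi=2t-(z,z)>0$. The roots orthogonal to $v$ are exactly the stated vectors $r+jv$, and their mirrors are the stated hyperplanes.

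Any other root is, up to sign, $\alpha=hw+q+jv$ with $h>0$ and $q\in K$. Its mirror is
$$\xi=(\alpha,\alpha)/h^2-|z-q/h|^2.$$
Since $(\alpha,\alpha)\mid2h$, the constant term is at most $2$. Equality requires $h=1$, and the constant term is at most $1$ otherwise.

So the region $\xi>2$ above an alcove lies in one chamber. Near $z=0$, this chamber is bounded from below by the mirror of $\alpha_0$. ∎

A reflection of $K$ permutes its indecomposable orthogonal summands, and can interchange two of them only if they have rank one. Hence $E_8$, $X$, $\mathrm I_k$ and $Y$ in Lemma 5.1 contribute separate affine components.

Denote the branch node of $\widetilde E_8$ by $\beta$, and its three legs, read outwards, by
$$(c),\qquad(d_1,d_2),\qquad(b_1,\dots,b_5).$$
Here $b_5=v-\theta$, where $\theta$ is the highest root of $E_8$. It is the only node of $\widetilde E_8$ joined to $\alpha_0$, and the edge is simple.

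## 6. Proof of Theorem C

Let $L$ be as in Lemma 5.1, let $P$ be the chamber from Lemma 5.2, and let $\Pi$ be its set of simple roots. The stabilizer $H$ of $P$ in $\mathcal O'(L)$ is isomorphic to $\mathcal O'(L)/\mathcal O_r(L)$.

Suppose that $H$ contains no non-abelian free group. Being discrete, it is then elementary, so its limit set $\Lambda$ has at most two points.

Put $m=7$ if $n=27$, and $m=6$ otherwise. Then $n-m=20$ or $n-m\ge22$. Call a subdiagram of $\Pi$ *small* if it has type $B_2$, $B_3$, $B_4$, $B_m$, $D_m$ or $E_m$.

**Proposition 6.1.** *The roots belonging to small subdiagrams span a positive semidefinite subspace.*

**Proof.** Let $\sigma$ be small. The pointwise stabilizer of $\sigma$ in $\mathcal O'(L)$ acts with finite covolume on the hyperbolic subspace $\sigma^\perp$. It permutes the chambers that the other mirrors cut out on this subspace.

One of these chambers is $F_\sigma$, which has infinite volume by Lemma 2.1. Hence $F_\sigma$ has infinite stabilizer in this group. That stabilizer preserves $P$, because $P$ is the only chamber that contains $F_\sigma$ and has $\sigma$ among its simple roots.

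Thus some element of $H$ of infinite order fixes $\sigma$ pointwise. Its fixed points at infinity form the set $\Lambda$, and they lie in the boundary of the invariant subspace $\sigma^\perp$. So all small subdiagrams are orthogonal to one nonzero isotropic vector. ∎

If an affine component at $v$ and the node $\alpha_0$ are covered by small subdiagrams, their span contains both $v$ and $\alpha_0$. Since $(v,\alpha_0)=-1$, this contradicts Proposition 6.1. We now exhibit such a covering in every case. Nodes in square brackets are included only when $m=7$.

**The lattice $L$ is even.** Choose an irreducible component of the root system of $X$, and one of $Y$, each containing a root of norm $2$. The mirrors in Lemma 5.2 are given by $2(z,r)/(r,r)\in\mathbb Z$. So the affine node of either component is $v-\theta$, where $\theta$ is its highest short root, of norm $2$.

These two nodes $a,a'$ are mutually orthogonal, and each is joined to $\alpha_0$ by a simple edge. The subdiagrams
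$$E_m=\{c,d_1,d_2,\beta,b_1,b_2,[b_3]\},\qquad D_m=\{a,a',\alpha_0,b_5,b_4,b_3,[b_2]\}$$
cover $\widetilde E_8$ and $\alpha_0$.

**The lattice $L$ is odd.** Let $e_1,\dots,e_k$ be an orthonormal basis of $\mathrm I_k$.

If $k=1$, the affine node $a=v-e_1$ is joined to $\alpha_0$ by a double edge. The same $E_m$ as above, together with
$$B_m=\{a,\alpha_0,b_5,b_4,b_3,b_2,[b_1]\},$$
covers $\widetilde E_8$ and $\alpha_0$.

If $2\le k\le8$, the affine component of $\mathrm I_k$ consists of
$$f_i=e_i-e_{i+1}\ \ (i<k),\qquad f_k=e_k,\qquad a=v-e_1-e_2.$$
Only $a$ is joined to $\alpha_0$, and the edge is simple. This component and $\alpha_0$ are covered as follows.

| $k$ | Small subdiagrams |
|---|---|
| $2$ | $B_2=\{f_1,f_2\}$ and $B_3=\{f_2,a,\alpha_0\}$ |
| $3$ | $B_3=\{f_1,f_2,f_3\}$ and $B_4=\{f_3,f_2,a,\alpha_0\}$ |
| $4$ | $B_2=\{f_3,f_4\}$ and $D_m=\{f_1,f_3,f_2,a,\alpha_0,b_5,[b_4]\}$ |
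| $5$–$8$ | $B_4=\{f_{k-3},\dots,f_k\}$ and $E_m=\{f_1,f_2,f_3,f_4,a,\alpha_0,[b_5]\}$ |

Each case gives a contradiction, so $H$ contains a non-abelian free group.

For a quasi-reflective lattice, $H$ is virtually abelian, so its rank is at most $26$. The lattice $\mathrm{II}_{25,1}$ is quasi-reflective by [Con83]. This completes the proof of Theorem C. ∎

We do not show that Conway's example is the only one of rank $26$. Spacelike Weyl vectors (see [All15]), and Nikulin's lattices of hyperbolic type with non-elementary $H$, are also outside the scope of our arguments.
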